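# A short proof of Banerjee's theorem on tropical varieties of higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee proved that the tropicalization of a $d$-dimensional subvariety of a torus over an $n$-dimensional local field is a rational polyhedral complex of dimension $nd$. We give a short proof that assumes no result from tropical geometry, model theory or non-Archimedean geometry. Its algebraic inputs are Gauss's lemma and the basic properties of integral extensions.

## 1. Introduction

Let $K$ be an $n$-dimensional local field with algebraic closure $F$. The rank $n$ valuation of $K$ extends to a surjective valuation $v\colon F^\times\to\mathbb Q^n$, where $\mathbb Q^n$ is ordered lexicographically. We use nothing else about $K$. For a closed subscheme $X$ of the $m$-dimensional split torus over $K$, put

$$A=\{(v(a_1),\dots,v(a_m)) : a\in X(F)\}\subseteq(\mathbb Q^n)^m .$$

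The tropicalization $\operatorname{Trop}(X)$ is the Euclidean closure of $A$ in $\mathbb R^{nm}$.

**Theorem** (Banerjee [2]). *If $X$ is reduced and irreducible of dimension $d$, then $\operatorname{Trop}(X)$ is the support of a finite rational polyhedral complex of dimension $nd$.*

A polyhedron is *rational* if it is defined by affine inequalities with rational coefficients. The dimension of a complex is the largest dimension of its members. The complex need not be pure [2, 9]. Joswig and Smith [9] observed that the closures of the natural cells of a rank two tropical hypersurface need not meet along faces, so a subdivision is needed. Our proof supplies one.

### Previous proofs

- **Rank one.** Bieri and Groves [3] proved polyhedrality for real valuations, using Newton polygons and "regular" projections to dimension $d+1$. Hept and Theobald [8] used these projections to construct tropical bases. Another proof uses the Gröbner complex [11]. The comparison with actual points of $X(F)$ is a further result, the fundamental theorem of tropical geometry [6, 11, 13].
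- **Banerjee's proof** [2] is an induction on $n$ through iterated initial degenerations. It takes as input the rank one structure theorem and Payne's lifting theorem [13].
- **Model theory.** The most concise route we know in arbitrary rank uses Robinson's quantifier elimination for algebraically closed valued fields; see Ducros [5, Théorème 1.2]. There the piecewise linearity of $A$ is supplied by the elimination theorem, and the dimension needs a separate argument.

For arbitrary value groups, the hypersurface case is due to Aroca [1], and related structure results appear in [7, 12]. Dobrowolski, Gallinaro and Mennuni [4] derive the fundamental theorem in arbitrary rank from the rank one theorem, using degree bounds for tropical bases and a model-theoretic transfer.

### What is new

The contribution is the proof. We carry out Noether normalization by monomials so that the induced map $p\colon A\to(\mathbb Q^n)^d$ is **surjective with fibres of bounded finite size**. This one map gives both halves of the theorem.

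- Adjoining one more monomial maps $X$ onto a hypersurface. Since the fibres of $p$ are bounded in size, the pigeonhole principle shows that finitely many of these hypersurfaces determine $A$.
- Since $p$ is surjective and finite-to-one, the dimension is $nd$.

There is no induction on $n$, and there are no initial degenerations, residue fields, Gröbner bases or quantifier elimination. The rank one theorem is proved along with the rest.

Several ingredients are classical. Projecting to dimension $d+1$ is the idea of Bieri and Groves; the pigeonhole argument replaces their geometry of regular projections. Lemma 1 is Kapranov's theorem [6] (Aroca's [1] in higher rank), which we reprove by the substitution used in [6] and [2]. Making a relation monic by a monomial substitution is the usual normalization trick, used tropically in [8, 11, 13]. Separating a finite set by the vectors $(1,j,\dots,j^{m-1})$ is standard in computer algebra.

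## 2. Three lemmas

In this section $K$ is any field, $F$ is its algebraic closure, and $v\colon F^\times\to\Gamma$ is a valuation onto any ordered abelian group. Such a group is torsion-free. We assume $m\ge1$, since the case $m=0$ is trivial.

Let $R=K[x_1^{\pm1},\dots,x_m^{\pm1}]/I$ be the coordinate ring of $X$. It is a domain of dimension $d$. The points of $X(F)$ are the $K$-homomorphisms $R\to F$, and $A=v(X(F))\subseteq\Gamma^m$. For $u\in\mathbb Z^m$ and $w\in\Gamma^m$ write $u\cdot w=\sum u_iw_i$, so that $v(a^u)=u\cdot v(a)$.

We use two textbook facts (see [10, Chapters IV and VII]).

**(F1)** If a ring $R$ is integral over a subring $B$, then $\dim R=\dim B$, and every homomorphism from $B$ to an algebraically closed field extends to $R$.

**(F2)** (Gauss) A Laurent polynomial ring $B$ over a field is a unique factorization domain. If a primitive $P\in B[Z]$ divides $G\in B[Z]$ over the fraction field of $B$, then it divides $G$ in $B[Z]$.

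We also use two immediate observations.

**(O1)** In a vanishing sum of elements of $F^\times$, the least valuation occurs at least twice.

**(O2)** For every finite $E\subset\mathbb Z^k$, some homomorphism $\lambda\colon\mathbb Z^k\to\mathbb Z$ is injective on $E$. Indeed, $\lambda$ only has to avoid finitely many hyperplanes.

For a nonzero Laurent polynomial $f=\sum_{e\in E}c_ex^e$ in $k$ variables, with all $c_e\in F^\times$, put

$$T(f)=\Big\{w\in\Gamma^k:\ \min_{e\in E}\,\big(v(c_e)+e\cdot w\big)\text{ is attained at least twice}\Big\}.$$

**Lemma 1.** $T(f)=\{v(a): a\in(F^\times)^k,\ f(a)=0\}$.

*Proof.* The inclusion $\supseteq$ is (O1). Let $w\in T(f)$. Choose $b\in (F^\times)^k$ with $v(b)=w$, and choose $\lambda=(\lambda_1,\dots,\lambda_k)$ as in (O2). The coefficients of

$$g(t)=f(b_1t^{\lambda_1},\dots,b_kt^{\lambda_k})=\sum_{e\in E}c_eb^e\,t^{\lambda(e)}$$

have valuations $v(c_e)+e\cdot w$, so the least of them occurs at least twice. It suffices to find a root of $g$ of valuation $0$.

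If there is none, then factoring $g$ over its nonzero roots $\alpha$ gives

$$g=c\,t^s\prod_{v(\alpha)>0}(1-\alpha t^{-1})\prod_{v(\alpha)<0}(1-\alpha^{-1}t)=c\,t^s(1+h),$$

where every nonzero coefficient of $h$ has positive valuation. Then only the coefficient of $t^s$ has the least valuation, a contradiction. ∎

**Lemma 2.** *There are $u_1,\dots,u_d\in\mathbb Z^m$ and $N\ge1$ with the following properties.*

*(a) The monomials $y_i=x^{u_i}\in R$ are algebraically independent over $K$, and $R$ is integral over $B=K[y_1^{\pm1},\dots,y_d^{\pm1}]$.*

*(b) The map $p\colon\Gamma^m\to\Gamma^d$, $p(w)=(u_1\cdot w,\dots,u_d\cdot w)$, is at most $N$-to-one on $A$.*

*Proof.* For a subgroup $L\subseteq\mathbb Z^m$, let $R_L\subseteq R$ be the $K$-algebra spanned by the $x^u$ with $u\in L$. For $w\in\Gamma^m$, let $w|_L$ be the function $u\mapsto u\cdot w$ on $L$. Call $L$ *good* if

- $R$ is integral over $R_L$, and
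- the fibres of $w\mapsto w|_L$ on $A$ have bounded finite size.

The group $\mathbb Z^m$ is good. Let $L$ be a good subgroup of least rank. We claim that the $x^u$ with $u\in L$ are linearly independent over $K$.

Suppose instead that $\sum_{i=1}^r c_ix^{e_i}=0$ in $R$, with $c_i\in K^\times$ and distinct $e_i\in L$. Then $r\ge2$, because monomials are units. By (O2) there is $\lambda\colon L\to\mathbb Z$ for which the integers $k_i=\lambda(e_i)$ are distinct. After dividing $\lambda$ by a generator of its image, we can choose $s\in L$ with $\lambda(s)=1$. Then $L=L'\oplus\mathbb Zs$, where $L'=\ker\lambda$. With $z=x^s$ and $e_i'=e_i-k_is\in L'$, the relation becomes

$$\sum_{i=1}^r c_ix^{e_i'}\,z^{k_i}=0. \tag{1}$$

The exponents $k_i$ are distinct, and the coefficients $c_ix^{e_i'}$ are units of $R_{L'}$. In particular the highest and lowest coefficients are units, so $z$ and $z^{-1}$ are integral over $R_{L'}$. Hence $R_L=R_{L'}[z^{\pm1}]$ is integral over $R_{L'}$, and so is $R$.

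Now evaluate (1) at $a\in X(F)$ and put $w=v(a)$. By (O1), for some $i\ne j$,

$$(k_i-k_j)\,(s\cdot w)=v(c_j)-v(c_i)+(e_j'-e_i')\cdot w .$$

So $w|_{L'}$ leaves at most $r^2$ possibilities for $s\cdot w$, and hence for $w|_L$. Thus $L'$ is good and has smaller rank than $L$. This contradiction proves the claim.

Therefore $R_L$ is a Laurent polynomial ring in $\operatorname{rank}L$ variables, and $\operatorname{rank}L=d$ by (F1). Take $u_1,\dots,u_d$ to be a basis of $L$. ∎

**Lemma 3.** *We have $p(A)=\Gamma^d$. Moreover, with $q_j=(1,j,\dots,j^{m-1})\in\mathbb Z^m$, there are nonzero Laurent polynomials $P_j$ over $K$ in $d+1$ variables such that*

$$A=\{w\in\Gamma^m:\ (p(w),\,q_j\cdot w)\in T(P_j)\ \text{ for } j=1,\dots,mN\}. \tag{2}$$

*Proof.* Every $b\in(F^\times)^d$ defines a $K$-homomorphism $B\to F$. By (F1) it extends to a point $a\in X(F)$, and then $p(v(a))=v(b)$. Hence $p(A)=\Gamma^d$.

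Let $P_j\in B[Z]$ be the minimal polynomial of $x^{q_j}\in R$ over the fraction field of $B$, scaled to be primitive. By (F2), $B[x^{q_j}]\cong B[Z]/(P_j)$. So every zero of $P_j$ in $(F^\times)^{d+1}$ defines a $K$-homomorphism $B[x^{q_j}]\to F$, which extends to $R$ by (F1). The zeros of $P_j$ in $(F^\times)^{d+1}$ are therefore exactly the points $(a^{u_1},\dots,a^{u_d},a^{q_j})$ with $a\in X(F)$. Lemma 1 gives

$$T(P_j)=\{(p(w),\,q_j\cdot w): w\in A\}. \tag{3}$$

This proves the inclusion $\subseteq$ in (2).

Conversely, let $w$ lie in the right side of (2). By (3), for each $j$ there is $w^{(j)}\in A$ with

$$p(w^{(j)})=p(w),\qquad q_j\cdot w^{(j)}=q_j\cdot w .$$

By Lemma 2(b), the $mN$ points $w^{(j)}$ take at most $N$ values. So one value $w'\in A$ occurs for $m$ different indices $j$. The corresponding $q_j$ are the rows of a nonsingular Vandermonde matrix $V$, and $V(w-w')=0$. Thus $(\det V)(w-w')=0$, and so $w=w'\in A$. ∎

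## 3. Proof of the theorem

Now let $\Gamma=\mathbb Q^n$ with the lexicographic order, so that $A\subseteq\mathbb Q^{nm}$.

**The complex.** By (2), membership of $w\in\mathbb Q^{nm}$ in $A$ depends only on the signs of finitely many expressions $u\cdot w+\gamma$, with $u\in\mathbb Z^m$ and $\gamma\in\mathbb Q^n$. The lexicographic sign of a vector depends only on the signs of its $n$ coordinates. So membership in $A$ depends only on the signs of a finite set $H$ of rational affine functions $\mathbb R^{nm}\to\mathbb R$.

A *cell* is a nonempty subset of $\mathbb R^{nm}$ obtained by imposing one of $h>0$, $h=0$, $h<0$ for each $h\in H$. We have shown that, for some finite set $\mathcal C$ of cells,

$$A=\bigcup_{C\in\mathcal C}\big(C\cap\mathbb Q^{nm}\big).$$

Each cell is open in the rational affine subspace defined by its equalities, so its rational points are dense in it. Hence

$$\operatorname{Trop}(X)=\bigcup_{C\in\mathcal C}\overline C .$$

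The closure $\overline C$ is the rational polyhedron obtained by making the strict inequalities weak. The intersection of two such closures arises from either one by turning some inequalities into equalities, so it is empty or a face of both. Thus the $\overline C$ with $C\in\mathcal C$, together with their faces, form a finite rational polyhedral complex with support $\operatorname{Trop}(X)$.

**The dimension.** The map $p$ extends to a linear map $\mathbb R^{nm}\to\mathbb R^{nd}$ with an integer matrix.

Suppose that some $C\in\mathcal C$ has dimension greater than $nd$. Then $\ker p$ contains a nonzero rational vector parallel to $C$. Adding small rational multiples of it to a rational point of $C$ gives infinitely many points of $A$ in one fibre of $p$. This contradicts Lemma 2(b).

Suppose that every $C\in\mathcal C$ has dimension less than $nd$. Then $p(A)$ lies in finitely many proper affine subspaces of $\mathbb R^{nd}$. This is impossible, because $p(A)=\mathbb Q^{nd}$ by Lemma 3.

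So the complex has dimension exactly $nd$. ∎

## 4. Two remarks

Neither remark is needed for the theorem.

**An arbitrary normalization would not suffice.** Take $c\in K^\times$ with $v(c)>0$, and consider the curve $z^2+(y+1)z+c=0$. Its coordinate ring is integral over $K[y^{\pm1}]$. However, whenever $0<v(z)<v(c)$, the element $y=-1-z-c/z$ has valuation $0$. So the fibre of $A$ over $v(y)=0$ is infinite. This is why the fibre bound is built into the definition of a good subgroup.

**The description by initial forms.** Banerjee also describes tropicalizations through initial forms at real weights. For $\Gamma=\mathbb Q^n$, define $T_{\mathbb R}(f)\subseteq(\mathbb R^n)^m$ by the same formula as $T(f)$. Let $A_{\mathbb R}$ be the intersection of the $T_{\mathbb R}(f)$ over all nonzero $f\in I\,F[x^{\pm1}]$. This is the set of weights at which no such $f$ has a monomial initial form. It need not be closed when $n\geq 2$ [7, 9], but our proof covers it as well:

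*The set $A_{\mathbb R}$ is a finite union of relatively open rational polyhedra. Its set of rational points is $A$, and its closure is $\operatorname{Trop}(X)$. In particular it has dimension $nd$.*

To see this, consider the $j$-th condition in (2). If $q_j$ lies in the rational span of the $u_i$, then $p(w)$ determines $q_j\cdot w$. In that case the condition holds for all $w\in\Gamma^m$, by (3) and the equality $p(A)=\Gamma^d$. Otherwise no terms merge in

$$f_j=P_j(x^{u_1},\dots,x^{u_d},x^{q_j})\in I,$$

and the condition says that $w\in T(f_j)$. So $A=\bigcap T(f_j)$, where $j$ runs over the indices of the second kind.

Put $S=\bigcap T_{\mathbb R}(f_j)$, which contains $A_{\mathbb R}$. As in Section 3, $S$ is a finite union of cells. Its set of rational points is $A$, so its closure is $\operatorname{Trop}(X)$. Given a nonzero $f\in I\,F[x^{\pm1}]$, enlarge $H$ so that $T_{\mathbb R}(f)$ is also a union of cells. Each cell in $S$ contains a rational point, and that point lies in $A\subseteq T(f)$. Hence $S\subseteq T_{\mathbb R}(f)$ for every such $f$, and so $S=A_{\mathbb R}$.
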